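# Star Algebra Spectroscopy at Finite Level

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Neumann matrix $M$ of the three-string vertex is diagonalized by the derivation $K_1$, but its truncation $M_L$ to $L\times L$ size is not. We show that in each twist sector, and for every $L$, there is an explicit tridiagonal matrix that commutes exactly with $M_L$ and determines all its eigenvectors. The eigenvalues of $M_L$ are simple and alternate in twist. We prove a closed-form quantization condition that gives the $k$-th eigenvalue, for all $k\le\sqrt L$, with an error of order $L^{-2}$. From it we obtain the finite part of the eigenvalue density of $M_L$, which differs from the known finite part for the continuous basis, and the asymptotics of $\det(1-zM_L)$ including the constant. The two determinants that fix the norm of the sliver are evaluated exactly at every level.

## 1 Introduction and Summary

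In the oscillator form of cubic open string field theory [1, 2], the star product is specified by infinite Neumann matrices. Rastelli, Sen and Zwiebach [3] diagonalized these matrices using the fact that they commute with $K_1=L_1+L_{-1}$. On the eigenvector of $K_1$ with eigenvalue $\kappa$, the matrix $M\equiv M^{11}$ has eigenvalue
$$\mu(\kappa)=-\frac1{1+2\cosh(\pi\kappa/2)} .\tag{1.1}$$
Okuyama [4] established the orthogonality and completeness of the eigenvectors. The diagonalization was then extended to zero modes [5, 6] and to arbitrary conformal weights [7].

Traces and determinants of functions of $M$ diverge, and a common regulator is to replace $M$ by its upper left $L\times L$ block $M_L$. Much less is known about this matrix, because truncation destroys the commutation with $K_1$. In [3] an approximate argument led to a quantization condition with an undetermined phase $\chi(\kappa)$, and hence to a leading density $(\ln L)/2\pi$. The alternation of twist-odd and twist-even eigenvectors was observed there numerically.

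The closest later work is that of Fuchs, Kroyter and Marcus [8] and of Belov and Konechny [9]. They found the density
$$\frac1{2\pi}\Big[\ln 2L-\mathrm{Re}\,\psi\big(1+\tfrac{i\kappa}2\big)\Big],\tag{1.2}$$
where $\psi$ is the digamma function. It governs the partial traces $\sum_{n\le L}F(M)_{nn}$, in which the function is applied before truncating. It does not describe the eigenvalues of $M_L$, or $\mathrm{Tr}\,F(M_L)$ for nonlinear $F$. In mathematics, Johansson and Viklund [10] obtained the leading logarithm of a related truncated determinant for Grunsky matrices of domains with corners.

In this paper we solve the spectral problem for $M_L$ itself. Section 2 fixes the notation, and section 3 determines how the eigenvalues are ordered. In section 4 we construct the operator that replaces $K_1^2$ at finite level. Section 5 derives the quantization condition, and section 6 treats the density and the determinants. Section 7 lists some open questions.

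The strategy of seeking a local operator that commutes with a truncated one is due to Slepian and Pollak [11]. Grünbaum [12] used it for the finite Hilbert matrix. Its relation to Heun operators and to the Bethe ansatz is developed in [13, 14]. Our eigenvalue equation takes the form of the Baxter equation of an $sl(2)$ spin chain, and our quantization condition resembles those found for such chains at large spin [15]. We do not use these results. The operator for $M_L$, its link to the eigenvalues of $M_L$, and the error bounds are all derived below.

**Brief Summary of Results.** Let $K$ be the matrix of $K_1$, let $N_{mn}=n\,\delta_{mn}$, and let $V_\Lambda$ be spanned by the modes $n=\Lambda-1,\Lambda-3,\dots$. The two twist sectors at level $L$ are $V_L$ and $V_{L+1}$. On $V_\Lambda$, the matrix $M_L$ commutes exactly with
$$J_\Lambda=K(\Lambda^2-N^2)K+\tfrac{32}{9}N^2 .\tag{1.3}$$
This matrix is tridiagonal on $V_\Lambda$. It has the same eigenvectors as $M_L$, in the same order.

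The eigenvalues $\mu_1<\dots<\mu_L$ of $M_L$ are simple, and the $k$-th eigenvector has twist $(-1)^k$. Write $\mu_k=\mu(\kappa_k)$ with $\kappa_k>0$, and choose $\Lambda\in\{L,L+1\}$ with $\Lambda+k$ odd. Then, uniformly for $k\le\sqrt L$,
$$\frac{\kappa_k}2\ln 2\Lambda-\arg\Big[\Gamma\big(\tfrac13+\tfrac{i\kappa_k}4\big)\Gamma\big(\tfrac23+\tfrac{i\kappa_k}4\big)\Big]=\frac{k\pi}2+O\Big(\frac{(1+\kappa_k)^3\ln L}{L^2}\Big).\tag{1.4}$$
The remaining eigenvalues are smaller in magnitude than any power of $1/L$. The density that computes $\mathrm{Tr}\,F(M_L)$ is
$$\frac1{2\pi}\Big[\ln 2L-\tfrac12\mathrm{Re}\,\psi\big(\tfrac13+\tfrac{i\kappa}4\big)-\tfrac12\mathrm{Re}\,\psi\big(\tfrac23+\tfrac{i\kappa}4\big)\Big]-\frac12\delta(\kappa).\tag{1.5}$$
We prove these results for a one-parameter family of matrices, which includes the diagonal Neumann matrices of the ghost vertex and of the four-string vertex. Finally, $\det(1-M_L)$ and $\det(1+3M_L)$ are given exactly, for every $L$, by (6.8) and (6.9).

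## 2 Notation and Definitions

The twist matrix is $C_{mn}=(-1)^m\delta_{mn}$. The nonzero entries of $K$ are $K_{n,n+1}=K_{n+1,n}=-\sqrt{n(n+1)}$. Its eigenvector with eigenvalue $\kappa$ has components $v_n(\kappa)$ given by [3]
$$\sum_{n\ge1}\frac{v_n(\kappa)}{\sqrt n}z^n=\frac1\kappa\big(1-e^{-\kappa\tan^{-1}z}\big).\tag{2.1}$$
Thus $v_n$ is a polynomial of degree $n-1$ and parity $(-1)^{n-1}$. The input we need from [3, 4] is
$$\int w\,v_mv_n\,d\kappa=\delta_{mn},\qquad M_{mn}=\int w\,\mu\,v_mv_n\,d\kappa,\qquad w(\kappa)=\frac{\kappa}{2\sinh(\pi\kappa/2)} .\tag{2.2}$$
Integrals without limits run over the real line.

From now on $M$ is defined by (2.2) with the more general function
$$\mu(\kappa)=-\frac{1}{2\cosh(\pi\kappa/2)-2\cos2\pi a},\qquad 0<a\le\tfrac12,\qquad q\equiv a(1-a).\tag{2.3}$$
The three-string matrix has $a=1/3$. By the formulae in [3], the wedge matrix $T_4$ has $a=1/4$. The Siegel gauge ghost matrix $\widetilde M^{11}$ is minus the matrix with $a=1/6$, up to a diagonal similarity transformation, which commutes with truncation.

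To a vector $u$ with finitely many nonzero components we associate the polynomial $Q_u=\sum_nu_nv_n$. Then $K$ acts as multiplication by $\kappa$. The space $V_\Lambda$ consists of the polynomials of degree at most $\Lambda-2$ and parity $(-1)^\Lambda$. It has dimension $\lfloor\Lambda/2\rfloor$ and twist $(-1)^{\Lambda+1}$. Since $\mu$ is even, $M_L$ preserves $V_L$ and $V_{L+1}$, and $\Lambda$ will always denote $L$ or $L+1$. By (2.2) the eigenvalues of $M_L$ lie strictly between $\mu(0)$ and $0$, so $\kappa_k>0$ is well defined.

We shall also use the variables $y=\kappa/4$ and $s=iy$. As functions of $s$,
$$w=\frac{2s}{\sin2\pi s},\qquad \mu=-\frac1{2\cos2\pi s-2\cos 2\pi a}.\tag{2.4}$$

## 3 The Order of the Eigenvalues of $M_L$

We first show that the eigenvalues are simple and alternate in twist. The same argument lets us read off the label $k$ from the zeros of the eigenvector.

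Fix $\nu>0$. Since $\mu$ increases with $\kappa^2$, the even weight
$$\omega(\kappa)=w(\kappa)\,\frac{\mu(\kappa)-\mu(\nu)}{\kappa^2-\nu^2}\tag{3.1}$$
is positive. Let $\Pi_n$ be its monic orthogonal polynomials, and let $\xi_j$ be the zeros of $\Pi_\Lambda$. Gauss quadrature at these nodes is exact up to degree $2\Lambda-1$. So for $u\in V_\Lambda$,
$$\langle u,(M-\mu(\nu))u\rangle=\int\omega\,(\kappa^2-\nu^2)\,Q_u^2\,d\kappa=\sum_{\xi_j>0}\lambda_j\,(\xi_j^2-\nu^2)\,Q_u(\xi_j)^2,\tag{3.2}$$
with $\lambda_j>0$. For odd $\Lambda$ the node at the origin drops out because $Q_u$ is odd.

The $\lfloor\Lambda/2\rfloor$ numbers $Q_u(\xi_j)$ in (3.2) are coordinates on $V_\Lambda$. Hence the number of eigenvalues below $\mu(\nu)$ in this sector equals the number of zeros of $\Pi_\Lambda$ in $(0,\nu)$. Moreover, $\mu(\nu)$ is an eigenvalue if and only if $\Pi_\Lambda(\nu)=0$. In that case the eigenvector is unique up to scale:
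$$Q=\frac{\Pi_\Lambda(\kappa)}{\kappa^2-\nu^2}.\tag{3.3}$$

The zeros of $\Pi_L$ and $\Pi_{L+1}$ strictly interlace, so the two sectors have no common eigenvalue. The smallest positive zero belongs to the polynomial of even degree. Thus for every $\nu$, the number of twist-odd eigenvalues below $\mu(\nu)$ exceeds the number of twist-even ones by zero or one. This proves that the spectrum is simple and that the $k$-th eigenvector has twist $(-1)^k$. Counting the zero at the origin when $k$ is even, we also find that
$$\text{for }\nu=\kappa_k,\quad \Pi_\Lambda\text{ has exactly }k-1\text{ zeros in }(-\kappa_k,\kappa_k).\tag{3.4}$$

We shall need a crude bound on $\kappa_k$. The function $-\mu$ is a positive multiple of $\prod_{n\in\mathbb Z}\big(1+y^2/(n+a)^2\big)^{-1}$, so it is convex and decreasing in $\kappa^2$. A unit vector $u$ supported on $n\le k$ has $\|Ku\|\le2k+2$. Jensen's inequality then gives $\langle u,Mu\rangle\le\mu(2k+2)$. By the min-max principle,
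$$\kappa_k\le 2k+2 .\tag{3.5}$$

## 4 $J_\Lambda$ and its Eigenvectors

In this section we show that $M_L$ commutes on $V_\Lambda$ with
$$J_\Lambda=K(\Lambda^2-N^2)K+16q\,N^2 ,\tag{4.1}$$
which is (1.3) when $a=1/3$. The nonzero entries of this symmetric matrix are
$$J_{nn}=2n^2(\Lambda^2-n^2-3+8q),\qquad J_{n,n+2}=(n+1)\sqrt{n(n+2)}\,\big(\Lambda^2-(n+1)^2\big).\tag{4.2}$$
Since $J_{\Lambda-1,\Lambda+1}=0$, the infinite matrix $J_\Lambda$ maps $V_\Lambda$ into itself. It is positive definite there, because $KV_\Lambda$ contains only modes $n\le\Lambda$.

### 4.1 $J_\Lambda$ as a difference operator

As noted in [8], $N$ acts by imaginary shifts of $\kappa$. In the variable $s$,
$$NQ(s)=(s+\tfrac12)\,Q(s+\tfrac12)-(s-\tfrac12)\,Q(s-\tfrac12).\tag{4.3}$$
To verify this, set $\zeta=(1+iz)/(1-iz)$, so that the right side of (2.1) is $(\zeta^{2s}-1)/(4is)$. Both $z\partial_z$ and the operation (4.3) turn this function into $z\zeta^{2s}/(1+z^2)$.

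Applying (4.3) twice gives
$$N^2Q=(s+\tfrac12)(s+1)Q(s+1)+(s-\tfrac12)(s-1)Q(s-1)-2s^2Q(s).$$
Since $K=-4is$, we have $J_\Lambda/16=s(N^2-\Lambda^2)s+qN^2$. Using $s(s+1)+q=(s+a)(s+1-a)$ we obtain
$$\tfrac1{16}(J_\Lambda-E)\,Q=A(s)\,Q(s+1)+A(-s)\,Q(s-1)-t(s)\,Q(s),\tag{4.4}$$
where
$$A(s)=(s+a)(s+1-a)(s+\tfrac12)(s+1),\qquad t(s)=2s^4+(\Lambda^2+2q)s^2+\frac E{16}.\tag{4.5}$$

### 4.2 Commutation with $M_L$

Let $W$ be either $w$ or $w\mu$. By (2.4), $W(s)/s$ has period one. Together with $(s-1)A(s-1)=sA(-s)$, this gives
$$W(s-1)A(s-1)=W(s)A(-s).\tag{4.6}$$
The poles of $w\mu$ in the strip $-1\le\mathrm{Re}\,s\le0$ are at $-a$, $a-1$, $-\frac12$ and $-1$. These are exactly the zeros of $A$, with multiplicity. Hence $WA$ is analytic in the strip, and it decays exponentially at both ends.

Let $Q$ be a polynomial, and let $P$ be analytic with polynomial growth in $|\mathrm{Re}\,s|\le1$. Moving the contour one unit to the left and using (4.6), we get
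$$\int_{i\mathbb R}W(s)A(s)\,P(s)\,Q(s+1)\,ds=\int_{i\mathbb R}W(s)A(-s)\,P(s-1)\,Q(s)\,ds .$$
Since $W$ is even, the reflection $s\to-s$ gives the corresponding identity for the opposite shift. Therefore
$$\int W\,P\,(J_\Lambda Q)\,d\kappa=\int W\,(J_\Lambda P)\,Q\,d\kappa,\tag{4.7}$$
where $J_\Lambda$ acts by (4.4).

Now take $W=w\mu$, $P=Q_{u'}$ and $Q=Q_u$, with $u,u'\in V_\Lambda$. Then (4.7) reads $\langle u',MJ_\Lambda u\rangle=\langle J_\Lambda u',Mu\rangle$. The vectors $J_\Lambda u$ and $J_\Lambda u'$ also lie in $V_\Lambda$, so $M$ may be replaced by $M_L$. This proves
$$[J_\Lambda,M_L]=0\quad\text{on }V_\Lambda .\tag{4.8}$$

As a check, take $a=1/3$. Two symmetric $2\times2$ matrices commute when they have the same ratio of diagonal difference to off-diagonal entry. The entries of $M$ listed in [3] give
$$\frac{M_{33}-M_{11}}{M_{13}}=\frac{86}{27\sqrt3},\qquad \frac{M_{44}-M_{22}}{M_{24}}=\frac{17}{18\sqrt2},$$
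and (4.2) gives the same values for $\Lambda=4$ and $\Lambda=5$ respectively.

On $V_\Lambda$ the matrix $J_\Lambda$ is tridiagonal with nonzero off-diagonal entries, so its spectrum is simple. By (4.8), its eigenvectors are those of $M_L$. Explicitly, let $n_0\in\{1,2\}$ be the lowest mode of the sector. Set $u_{n_0}=1$ and $u_{n_0-2}=0$, and solve
$$J_{n,n+2}\,u_{n+2}=(E-J_{nn})\,u_n-J_{n-2,n}\,u_{n-2}.\tag{4.9}$$
The equation with $n=\Lambda-1$ fixes the allowed values of $E$. The corresponding eigenvalue of $M_L$ is $\sum_{n<\Lambda}M_{n_0n}u_n$.

Equivalently, $Q_u$ is a polynomial annihilated by the right side of (4.4). This has the form of the Baxter equation of a four-site chain with spins $a$, $1-a$, $\frac12$ and $1$.

### 4.3 Matching the eigenvalues of $J_\Lambda$ and $M_L$

We now show that the $j$-th lowest eigenvalues of the two matrices on $V_\Lambda$ belong to the same vector. The proofs of simplicity and of (4.8) remain valid for $a=\frac12+i\alpha$ with $\alpha$ real, so they cover all $q>0$. Both spectra are simple and depend continuously on $q$. The pairing is therefore independent of $q$, and we may determine it as $\alpha\to\infty$.

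Up to a positive factor, $\langle u,(M-\mu(0))u\rangle$ is the integral of $Q_u^2$ against
$$\frac{y\tanh\pi y}{1+\cosh 2\pi y/\cosh2\pi\alpha}\,\frac{dy}{\alpha^2}.$$
In the variable $y'=y/\alpha$, all moments of this measure converge to those of $|y'|\,dy'$ on $[-1,1]$. So the quadratic form is bounded above and below by constant multiples of $\sum_l\alpha^{2l}c_l^2$, where $Q_u=\sum_lc_ly^l$.

Let $l_j$ be the degree of the $j$-th basis polynomial $v_n$ in $V_\Lambda$. By min-max, the $j$-th eigenvalue of the form is $O(\alpha^{2l_j})$. Hence the coefficients $c_l$ with $l>l_j$ of the $j$-th normalized eigenvector tend to zero. By orthogonality and induction on $j$, this eigenvector tends to the $j$-th basis vector, up to sign. Since $J_\Lambda/q\to16N^2$, the same is true of the $j$-th eigenvector of $J_\Lambda$. The two orderings therefore agree.

## 5 The Quantization Condition

Define the odd function
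$$\varphi_\Lambda(\kappa)=\frac\kappa2\ln2\Lambda-\mathrm{Im}\Big[\ln\Gamma\big(a+\tfrac{i\kappa}4\big)+\ln\Gamma\big(1-a+\tfrac{i\kappa}4\big)\Big].\tag{5.1}$$
We shall prove that for large $L$ and all $k\le\sqrt L$,
$$\varphi_\Lambda(\kappa_k)=\frac{k\pi}2+O\Big(\frac{(1+\kappa_k)^3\ln L}{L^2}\Big),\tag{5.2}$$
where the implied constant depends only on $a$. We first derive an exact condition, valid for all $k$ and $L$, and then estimate its terms.

### 5.1 An exact condition

Set $\nu=\kappa_k$ in (3.1), and let $x=\kappa_k/4$. Let $Q$ be the eigenvector (3.3) and $E>0$ its eigenvalue under $J_\Lambda$. Write $\Pi(s)=\prod_j(s-i\xi_j/4)$, a real polynomial proportional to $\Pi_\Lambda$. Define
$$R(s)=\int\frac{\omega(4y)\,\Pi(-iy)}{s-iy}\,dy,\qquad \mathrm{Re}\,s>0 .\tag{5.3}$$
Up to a constant, this is the Cauchy transform of $\sigma Q$, where $\sigma=w(\mu-\mu_k)$. The jump of the Cauchy integral across the imaginary axis, together with parity, gives a meromorphic continuation:
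$$R(s)+(-1)^\Lambda R(-s)=\text{const}\cdot\sigma(s)Q(s).\tag{5.4}$$
We need three properties of $R$.

*The recursion.* Apply (4.7) with $W=\sigma$ and $P(s')=1/(s-s')$, where $\mathrm{Re}\,s>1$. It gives $\int\sigma Q\,(J_\Lambda-E)P\,d\kappa=0$. By (4.4) and partial fractions,
$$\tfrac1{16}(J_\Lambda-E)P=\frac{A(s-1)}{s-1-s'}+\frac{A(-s-1)}{s+1-s'}-\frac{t(s)}{s-s'}+(\text{polynomial in }s').$$
The operator (4.4) raises the degree at infinity by at most two, so the polynomial has degree at most one. Its integral against $\sigma Q\propto\omega\Pi_\Lambda$ vanishes. With $p(s)=s\big(s^2-(\tfrac12-a)^2\big)$, the result is
$$p(s+\tfrac12)\,R(s+1)+p(s-\tfrac12)\,R(s-1)=\frac{t(s)}s\,R(s).\tag{5.5}$$
By continuation this holds as an identity of meromorphic functions.

*The phase.* Since $\Pi$ is orthogonal to polynomials of lower degree,
$$\Pi(s)R(s)=\int\frac{\omega(4y)\,|\Pi(iy)|^2}{s-iy}\,dy .\tag{5.6}$$
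The right side has positive real part for $\mathrm{Re}\,s>0$. Thus $R$ has no zeros there, and it is positive on the positive axis. We take the branch of $\ln R$ that is real on that axis. At fixed $L$, (5.6) also shows that $R$ is a positive constant times $s^{-\Lambda-1}(1+O(1/s))$ as $s\to+\infty$ along horizontal lines.

The function $\Pi R$ is analytic at $s=ix$ and vanishes there. Because its real part is positive on the right, this zero is simple and has a positive derivative. So $R(ix)\neq0$, and $\arg(\Pi R)\to0$ as $s\to ix$ horizontally from the right.

In the same limit, each zero of $\Pi$ below $ix$ contributes $\pi/2$ to $\arg\Pi$, and each zero above contributes $-\pi/2$. By (3.4), and counting the zero at $-ix$, there are $k$ more zeros below than above. Therefore $\mathrm{Im}\ln R(ix)=-k\pi/2$. Telescoping along a horizontal line gives
$$\frac{k\pi}2=\sum_{m\ge1}\mathrm{Im}\ln r(m+ix),\qquad r(s)\equiv\frac{R(s)}{R(s-1)} .\tag{5.7}$$

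*The relation between $E$ and $\mu_k$.* The function $\sigma$ vanishes at $ix$, and by periodicity also at $ix-1$. By (5.4), the ratio $R(ix-1)/R(ix)$ is then the complex conjugate of $r(1+ix)$. Setting $s=ix$ in (5.5), and using that $p$ is odd and real, we obtain
$$t(ix)=-2x\,\mathrm{Im}\big[p(\tfrac12+ix)\,r(1+ix)\big].\tag{5.8}$$

### 5.2 Estimate of the ratio $r$

Assume now that $k\le\sqrt L$ and that $L$ is large. Put $h=1+x$, so that $h^2=O(\Lambda)$ by (3.5). Put $d=\Lambda+|s|$. All implied constants, and the positive constants $c,c',c''$, depend only on $a$. In particular, we assume nothing about $E$ beyond $E>0$.

We work in the region
$$\Omega=\big\{\mathrm{Re}\,s\ge1,\ \ |\mathrm{Im}\,s|\le\max(h,\tfrac13\mathrm{Re}\,s)\big\},$$
which is mapped into itself by $s\to s+1$. Its *inner part* is $\mathrm{Re}\,s\le4h$. Its *outer part* is $\mathrm{Re}\,s\ge3h$, and there $|\arg s|<\pi/8$.

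**A first bound.** Throughout $\Omega$ we have
$$|t(s)/s|\ge|p(s+\tfrac12)|+|p(s-\tfrac12)| .\tag{5.9}$$
In the inner part, $\mathrm{Re}(t/s)\ge\Lambda^2-O(h^3)$, while the right side is $O(h^3)=O(\Lambda^{3/2})$. In the outer part, $\mathrm{Re}(t/s^4)\ge2+\Lambda^2/(\sqrt2|s|^2)$, while the right side is $|s|^3(2+O(|s|^{-2}))$.

Suppose that $|R(s)|>|R(s-1)|$ at a point of $\Omega$. Then (5.5) and (5.9) force $|R(s+1)|>|R(s)|$, and so on, which contradicts $R\to0$. Hence $|r|\le1$. Using (5.5) once more in the inner part, we find
$$|r|\le1\ \text{ in }\Omega,\qquad r=O(h^3/\Lambda^2)\ \text{ in the inner part}.\tag{5.10}$$

Equation (5.8) now gives $t(ix)=O(h^7/\Lambda^2)=O(h^3)$. We have the identity
$$t(s)=t(ix)+(s^2+x^2)(\Lambda^2+2s^2+2q-2x^2),$$
and $|s^2+x^2|\ge\max(|s|,x)\ge h/2$ in $\Omega$. Define
$$g_\pm(s)=\frac{s\,p(s\pm\frac12)}{s^2+x^2},\qquad U(s)=\frac{g_-(s)}{r(s)} .\tag{5.11}$$
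Then (5.5) becomes an equation from which $E$ has been eliminated:
$$U(s)+\frac{g_+(s)\,g_-(s+1)}{U(s+1)}=\Lambda^2+2s^2+O(h^2).\tag{5.12}$$

**An approximate solution.** Let
$$D=\sqrt{\Lambda^2+4s^2},\qquad U_0=\tfrac14(\Lambda+D)^2,\qquad U_1=U_0-\frac{2s^3}{D^2}.\tag{5.13}$$
Around each point of $\Omega$, and each point of the positive axis, there is a disc of radius $cd$ on which $D$ is analytic and both $|D|$ and $|\Lambda+D|$ are comparable to $d$. So $|U_1|$ is comparable to $d^2$, and each derivative lowers the order of magnitude of these functions by a factor $d$. We claim that
$$\delta(s)\equiv\ln\frac{U(s)}{U_1(s)}=O\Big(\frac{h^2}{\Lambda\,d}\Big)\quad\text{in }\Omega .\tag{5.14}$$

First let $\mathrm{Re}\,s\le3h$. The second term of (5.12) is $g_+(s)r(s+1)=O(h^6/\Lambda^2)=O(h^2)$. Both $U$ and $U_1$ therefore equal $\Lambda^2+O(h^2)$, and (5.14) follows.

In the outer part, $g_\pm=s^2\pm\frac32s+O(h^2)$. Hence $g_+(s)g_-(s+1)=s^4+2s^3+O(h^2|s|^2)$. Expanding $U_1(s+1)$ about $s$, we find
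$$U_1(s)+\frac{g_+(s)g_-(s+1)}{U_1(s+1)}=U_0+\frac{s^4}{U_0}+\Big\{-\frac{2s^3}{D^2}+\frac{s^4}{U_0}\Big(\frac2s-\frac{U_0'}{U_0}+\frac{2s^3}{D^2U_0}\Big)\Big\}+O(h^2).$$
From (5.13),
$$U_0+\frac{s^4}{U_0}=\Lambda^2+2s^2,\qquad U_0-\frac{s^4}{U_0}=\Lambda D,\qquad \frac2s-\frac{U_0'}{U_0}=\frac{2\Lambda}{sD}.$$
The expression in braces therefore vanishes, and $U_1$ also satisfies (5.12). Subtracting the two equations gives
$$(U-U_1)(s)=\frac{g_+(s)\,r(s+1)}{U_1(s+1)}\,(U-U_1)(s+1)+O(h^2).\tag{5.15}$$

We next show that this recursion is a contraction. In the outer part, the last two terms of
$$\frac{U_0}{s^2}=1+\frac{\Lambda^2}{2s^2}+\frac{\Lambda D}{2s^2}$$
have arguments at most $\pi/4$ in magnitude. Hence $|U_0|\ge|s|^2+\frac13\Lambda|D|$. Also $U_1(s+1)=U_0(s)+O(d)$, and by (5.10), $|g_+(s)r(s+1)|\le|s|^2+O(d)$. For large $\Lambda$, the prefactor in (5.15) is thus at most $1-c'\Lambda/d$ in modulus.

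The step $s\to s+1$ increases $d$ by a factor of at most $1+1/d$. So $Y=|U-U_1|/d$ satisfies
$$Y(s)\le\big(1-\theta(s)\big)\,Y(s+1)+\theta(s)\,O(h^2/\Lambda),\qquad\theta=c''\Lambda/d .$$
At fixed $L$, the function $Y$ is bounded along each horizontal line, because $r=1+O(1/s)$. Moreover $\sum_m\theta(s+m)=\infty$. Iterating the inequality gives $Y=O(h^2/\Lambda)$, which completes the proof of (5.14).

### 5.3 Summing the phases

We substitute $\ln r=\ln g_--\ln U_1-\delta$ in (5.7). All four logarithms are real on the real axis, so their branches agree. We sum each term over $1\le m\le n$ and let $n\to\infty$ at fixed $L$.

For the first term,
$$g_-(m+ix)=\frac{(m+ix)(m-\frac12+ix)(m-a+ix)(m-1+a+ix)}{m\,(m+2ix)} .$$
The product over $m$ is a ratio of Gamma functions. We use $\mathrm{Im}\ln\Gamma(n+b+ix)=x\ln n+o(1)$ for real $b$, and the duplication formula $\Gamma(1+2ix)=2^{2ix}\Gamma(\frac12+ix)\Gamma(1+ix)/\sqrt\pi$. This gives
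$$\sum_{m=1}^n\mathrm{Im}\ln g_-(m+ix)=2x\ln2n-\mathrm{Im}\big[\ln\Gamma(a+ix)+\ln\Gamma(1-a+ix)\big]+o(1).\tag{5.16}$$

For the second term, let $f=\ln U_1$. It is real on the real axis, and $f'''=O(d^{-3})$. So $\mathrm{Im}f(m+ix)=xf'(m)+O\big(x^3/(\Lambda+m)^3\big)$. The midpoint rule gives
$$\sum_{m=1}^nf'(m)=f(n+\tfrac12)-f(\tfrac12)+O(\Lambda^{-2}).$$
Since $f(\frac12)=2\ln\Lambda+O(\Lambda^{-2})$ and $f(n+\frac12)=2\ln n+o(1)$,
$$\sum_{m=1}^n\mathrm{Im}\ln U_1(m+ix)=2x\ln\frac n\Lambda+O\Big(\frac{h^3}{\Lambda^2}\Big)+o(1).\tag{5.17}$$

For the third term, the values $m\le6h$ contribute $O(h^3/\Lambda^2)$ by (5.14). For $m>6h$, the disc of radius $m/4$ about $m$ lies in $\Omega$, and $x<m/6$. Since $\delta(m)$ is real, Cauchy's estimate for $\delta'$ gives
$$\mathrm{Im}\,\delta(m+ix)=O\Big(\frac{x\,h^2}{m\,\Lambda\,(\Lambda+m)}\Big).$$
The sum of these terms is $O(h^3\ln\Lambda/\Lambda^2)$.

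The difference of the main terms of (5.16) and (5.17) is $\varphi_\Lambda(4x)$. This proves (5.2).

### 5.4 The individual eigenvalues

We have $\mathrm{Re}\,\psi(b+iy)\le\ln(1+|y|)+O(1)$ for fixed $b>0$. So for large $L$, $\varphi_\Lambda'\ge\frac15\ln L$ on $|\kappa|\le3\sqrt L$. Let $\hat\kappa_k$ be the solution of $\varphi_\Lambda=k\pi/2$ in this interval. Then (5.2) and the exponential decay of $\mu'$ give, uniformly in $k\le\sqrt L$,
$$\kappa_k=\hat\kappa_k+O\big((1+\kappa_k)^3L^{-2}\big),\qquad \mu_k=\mu(\hat\kappa_k)+O(L^{-2}).\tag{5.18}$$
At $k=\lfloor\sqrt L\rfloor$, (5.2) implies $\kappa_k\ge c\sqrt L/\ln L$. All later eigenvalues are therefore smaller in magnitude than any power of $1/L$.

For $a=1/3$, the expansion of (5.1) in $y=\kappa/4$ is
$$\varphi_\Lambda=2\ell\,y+\sum_{j\ge1}(-1)^j\,\frac{3^{2j+1}-1}{2j+1}\,\zeta(2j+1)\,y^{2j+1},\qquad \ell=\ln\big(6\sqrt3\,e^{\gamma_E}\Lambda\big),\tag{5.19}$$
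where $\zeta$ is now the Riemann zeta function and $\gamma_E$ is Euler's constant. For fixed $k$, the approach to the edge of the spectrum is thus
$$\mu_k=-\frac13+\frac{\pi^4k^2}{36\,\ell^2}+O(\ell^{-4}).\tag{5.20}$$

We can compare with a value published in [3]. For $L=2048$ and $k=1$ we have $\Lambda=2048$ and $\ell=10.54290$. Setting the series (5.19) equal to $\pi/2$ gives $y=0.074696$, and so $\mu(\hat\kappa_1)=-0.310141$. This agrees with all six digits obtained in [3] by numerical diagonalization.

## 6 Spectral Density and Determinants

### 6.1 The density of eigenvalues

Let $F$ be smooth on $[\mu(0),0]$ with $F(0)=0$, and put $g(\kappa)=F(\mu(\kappa))$. We shall show that for every $n$,
$$\mathrm{Tr}\,F(M_L)=\frac1\pi\int g(\kappa)\,\varphi_L'(\kappa)\,d\kappa-\frac12\,g(0)+O\big((\ln L)^{-n}\big).\tag{6.1}$$
For $a=1/3$ this is the density (1.5).

The function $g$ is even, and it decays exponentially together with all its derivatives. Multiply it by a smooth even cutoff that equals one for $|\kappa|\le L^{1/4}$ and zero for $|\kappa|\ge2L^{1/4}$. This changes both sides of (6.1) by less than any power of $1/L$, and only eigenvalues covered by (5.2) then contribute.

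Next replace each $\kappa_k$ by the root $\tilde\kappa_k$ of $\varphi_L=k\pi/2$. The shift is $O((1+\kappa_k)/L)$, so the sum changes by $O(\ln L/L)$. Since $\varphi_L$ is odd, Poisson summation gives
$$\sum_{k\ge1}g(\tilde\kappa_k)=-\frac12g(0)+\frac1\pi\sum_{j\in\mathbb Z}\int g\,\varphi_L'\,e^{4ij\varphi_L}\,d\kappa .$$
On the support of $g$ we have $\varphi_L'\ge\frac15\ln L$, and the higher derivatives of $\varphi_L$ are bounded independently of $L$. Integrating by parts $n+1$ times shows that each term with $j\ne0$ is $O\big(|j|^{-n-1}(\ln L)^{-n}\big)$. The term $j=0$ gives (6.1).

The finite part of this density depends on $a$, whereas (1.2) is the same for every function of $K$. In particular, the truncated matter and ghost matrices have different eigenvalue densities in $\kappa$, although the leading terms agree.

### 6.2 The characteristic polynomial

Let $z=2\cos2\pi a-2\cos2\pi b$ with $0<b\le\frac12$. For $a=1/3$ this is the range $-3<z\le1$. We apply (6.1) to
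$$g=\ln(1-z\mu)=\ln\frac{\cosh2\pi y-\cos2\pi b}{\cosh2\pi y-\cos2\pi a},\qquad g(0)=2\ln\frac{\sin\pi b}{\sin\pi a}.$$
Let $\Psi$ be analytic with polynomial growth in $0\le\mathrm{Re}\,s\le1$. Integrate $\Psi(s)\sin2\pi b/(\cos2\pi s-\cos2\pi b)$ around this strip. For $b<\frac12$, the residues at $b$ and $1-b$ give
$$\frac1{2\pi}\int\partial_bg\;\big[\Psi(1+iy)-\Psi(iy)\big]\,dy=\Psi(1-b)-\Psi(b).\tag{6.2}$$

Let $G$ be the Barnes function, which satisfies $G(s+1)=\Gamma(s)G(s)$ and $G(1)=1$. We use (6.2) with $\Psi(s)=s$, and with $\Psi(s)=(G'/G)(c+s)$ for $c=a$ and $c=1-a$. The result is
$$\partial_b\,\frac1\pi\int g\,\varphi_L'\,d\kappa=4(1-2b)\ln2L+2\,\partial_b\sum_{c=a,\,1-a}\ln\big[G(c+b)\,G(c+1-b)\big].$$
We integrate from $b=a$, where $g=0$. As $L\to\infty$,
$$\det(1-zM_L)\sim(2L)^{4b(1-b)-4a(1-a)}\;\frac{\sin\pi a}{\sin\pi b}\left[\frac{G(a+b)\,G(2-a-b)\,G(1+a-b)\,G(1-a+b)}{G(2a)\,G(2-2a)}\right]^2.\tag{6.3}$$
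The ratio of the two sides tends to one faster than any power of $1/\ln L$.

### 6.3 The sliver determinants at finite level

In this subsection $a=1/3$. The norm of the matter sliver, and with it the D25-brane tension in vacuum string field theory, contains the factor
$$\det(1-M)^{3/4}\det(1+3M)^{1/4}\tag{6.4}$$
for each spacetime direction [16]. The second determinant is not covered by (6.3), since $1+3\mu(0)=0$. We now compute both determinants exactly for every $L$.

We use two facts about the Wilson polynomials $W_j(y^2)$; see [17] and section 9.1 of [18]. They are orthogonal on $y>0$ with weight
$$\mathcal W_{a_1a_2a_3a_4}=\left|\frac{\Gamma(a_1+iy)\Gamma(a_2+iy)\Gamma(a_3+iy)\Gamma(a_4+iy)}{\Gamma(2iy)}\right|^2 .$$
With $S=\sum a_i$, the leading coefficient of $W_j$ is $(-1)^j(j+S-1)_j$, where $(\cdot)_j$ is the rising factorial. The first fact is that the squared norm of the monic polynomial is
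$$\frac{2\pi\,j!\,\Gamma(j+S-1)}{\Gamma(2j+S-1)\,\Gamma(2j+S)}\prod_{i<l}\Gamma(j+a_i+a_l).\tag{6.5}$$
The second is the generating function at $y=0$,
$$\sum_{j\ge0}\frac{W_j(0)\,z^j}{(a_1+a_2)_j\,(a_3+a_4)_j\,j!}={}_2F_1(a_1,a_2;a_1+a_2;z)\;{}_2F_1(a_3,a_4;a_3+a_4;z).\tag{6.6}$$
Both hold for positive parameters, and by continuity when one parameter vanishes.

The reflection formula gives $|\Gamma(b+iy)\Gamma(1-b+iy)|^2=2\pi^2/(\cosh2\pi y-\cos2\pi b)$. It follows that
$$4\pi^3w=\mathcal W_{0,1,\frac12,\frac12},\qquad 4\pi^3w\,(1-\mu)=\mathcal W_{0,1,\frac13,\frac23},\qquad 4\pi^3w\,(1+3\mu)=\mathcal W_{\frac12,\frac12,\frac13,\frac23}.\tag{6.7}$$
All three weights have $S=2$.

By (2.2), the determinant of $1-zM_L$ in a twist sector is the ratio of the Gram determinants of monomials for the weights $w(1-z\mu)$ and $w$. Each Gram determinant is the product of the squared norms of the monic orthogonal polynomials. For odd modes the monomials are $1,y^2,y^4,\dots$. For even modes they are $y,y^3,\dots$, which amounts to multiplying the weights by $y^2$.

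Consider first $1-M_L$, and define
$$\eta_j=\frac{\Gamma(j+\frac13)\Gamma(j+\frac23)}{\Gamma(j+\frac12)^2}.$$
By (6.5), the mode $n=2j+1$ contributes the factor $\eta_j\eta_{j+1}$. Multiplication by $y^2$ changes the Wilson parameter $0$ into $1$, so the mode $n=2j+2$ contributes $\eta_{j+1}^2$. Hence
$$\det(1-M_L)=\prod_{n=1}^L\eta_{\lfloor n/2\rfloor}\,\eta_{\lceil n/2\rceil}.\tag{6.8}$$

For $1+3M_L$, (6.5) shows that the first $n$ odd modes contribute
$$X_n=\prod_{j=0}^{n-1}\left[\frac{\Gamma(j+\frac56)\Gamma(j+\frac76)}{\Gamma(j+\frac12)\Gamma(j+\frac32)}\right]^2 .$$
For the even modes we use the determinantal formula for orthogonal polynomials. It shows that multiplying a weight by $y^2$ multiplies its $n\times n$ Gram determinant by $(-1)^n$ times the value at zero of the monic polynomial of degree $n$ in $y^2$. The two weights have the same $S$, so the extra factor is the ratio of their values $W_n(0)$. Reading these off from (6.6), we find
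$$\det(1+3M_L)=X_{\lceil L/2\rceil}\,X_{\lfloor L/2\rfloor}\,Z_{\lfloor L/2\rfloor},\tag{6.9}$$
where
$$Z_n=\frac1{\alpha_n}\sum_{j=0}^n\alpha_j\beta_{n-j},\qquad \alpha_j=\frac{(\frac12)_j^2}{j!^2},\qquad\beta_j=\frac{(\frac13)_j(\frac23)_j}{j!^2}.$$

For $L=2$, equations (6.8) and (6.9) give $\frac{32}{27}\cdot\frac{256}{243}$ and $\frac49\cdot\frac{68}{81}$. These are the values required by $M_{11}=-\frac5{27}$ and $M_{22}=-\frac{13}{243}$.

For large $j$ we have $\alpha_j\sim1/(\pi j)$ and $\beta_j\sim\sqrt3/(2\pi j)$, so $Z_n\sim(\sqrt3/\pi)\ln n$. The product $X_n$ is a ratio of Barnes functions, and $G(n+1+b)G(n+1-b)/G(n+1)^2\sim n^{b^2}$. Together with (6.3) at $b=\frac12$, this gives
$$\det(1-M_L)\sim\frac{\sqrt3}2\,\frac{\big[G(\frac56)G(\frac76)\big]^4}{\big[G(\frac23)G(\frac43)\big]^2}\,(2L)^{1/9},\tag{6.10}$$
$$\det(1+3M_L)\sim\frac{\sqrt3}\pi\left[\frac{G(\frac12)G(\frac32)}{G(\frac56)G(\frac76)}\right]^4\Big(\frac L2\Big)^{-8/9}\ln L .\tag{6.11}$$
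At level $L$, the factor (6.4) is therefore asymptotic to an explicit constant times $L^{-5/36}(\ln L)^{1/4}$. The power of $L$ is the one implied by the leading density of [3], which was applied to the sliver in [4]. The factor $\ln L$ in (6.11) is not produced by that density or by its refinement (1.2).

## 7 Open Questions

The results of sections 3 and 4, and the exact condition (5.7), hold for every eigenvalue. We have evaluated (5.7) only for $k\le\sqrt L$. This suffices for traces of smooth functions, but not for $\det M_L$, which is sensitive to the very small eigenvalues. A WKB analysis of (5.5) with $k/L$ fixed may give their distribution.

We have not diagonalized the truncations of $M^{12}$ and $M^{21}$. They mix the two twist sectors, while our operator needs a different value of $\Lambda$ in each. Higher wedge matrices present a different obstacle, since their eigenvalue functions have more poles in a period strip than the quartic $A(s)$ can cancel. In both cases one could look for a commuting difference operator of higher order.

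It would also be useful to extend (6.8) and (6.9) to the matrices with zero modes. This would give the ratio of D-brane tensions exactly at every level, and should account for the corrections in powers of $1/\ln L$ that were fitted numerically in [16].
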